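\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Sharp Integrability Conditions for Invariant Probability Measures of SPDEs with Singular and Path-Dependent Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\H{\mathbb H}\def\V{\mathbb V}\def\C{\mathscr C}\def\F{\mathscr F}
\def\A{\mathscr A}\def\EE{\mathscr E}\def\D{\mathscr D}\def\PZ{\mathscr P_Z}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}
\def\kk{\kappa}\def\la{\lambda}\def\vv{\varepsilon}
\maketitle

\begin{abstract}
An SDE or SPDE with (defective) log-Sobolev constant $\kk$ is perturbed by a measurable drift $Z$ with memory of length $\tau$. Let $\mu$ be the stationary law of the unperturbed segment process. We prove that $\mu(\e^{\la|Z|^2})<\infty$ guarantees an invariant probability measure $\rho\mu$ if and only if $\la\ge\kk+\tau/2$. For larger $\la$ we determine the critical exponent $p_\la$: the density lies in $L^p(\mu)$ for all $p<p_\la$, and this can fail for every $p>p_\la$. The exponent is given by a scalar variational problem and differs from $\sqrt{\la/(\kk+\tau)}$ by less than $2/3$. Entropy and Fisher information estimates are obtained with best constants. The existence theorem also covers non-symmetric hyperbounded semigroups.
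\end{abstract}

\section{Introduction}

A drift that is defined only almost everywhere is naturally measured by its integrability under the equilibrium of the unperturbed process. For the Ornstein--Uhlenbeck process on a Wiener space, Shigekawa \cite{S} constructed an invariant density for bounded drifts $Z$. Hino \cite{H1} assumed only that $\e^{\theta|Z|^2}$ is integrable for some $\theta>2$, and showed that the density is in $L^p$ for $p<\sqrt{\theta/2}$; see also \cite{H2}. Wang treated SDEs and semilinear SPDEs under a log-Sobolev inequality in \cite{W1}, and degenerate equations with path-dependent drifts in \cite{W2}. The results of \cite{W2} without memory were carried over to McKean--Vlasov equations in \cite{HWY}, with the same thresholds. In \cite{BKS}, higher integrability of a given stationary density is derived under a curvature condition, for drifts without memory that are integrable with respect to the solution itself. In this paper we find the optimal constants in the setting of \cite{W2}, which we describe first.

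\paragraph{The unperturbed equation.} Let $\H,\tilde\H$ be separable Hilbert spaces, $\V\subset\H\subset\V^*$ a Gelfand triple, and $W$ a cylindrical Brownian motion on $\tilde\H$. For measurable $Z_0:\H\to\V^*$ and $\sigma:\H\to\mathscr L(\tilde\H;\H)$, consider
\begin{equation}\label{E0}
\d X(t)=Z_0(X(t))\,\d t+\sigma(X(t))\,\d W(t).
\end{equation}
The following assumption of \cite{W2} is in force throughout.
\begin{enumerate}
\item[{\bf(A)}] \emph{For each initial value, \eqref{E0} has a unique (probabilistically strong) variational solution, and its Markov semigroup $P_t^0$ has exactly one invariant probability measure $\mu_0$.}
\end{enumerate}
Fix $\tau\ge0$ and let $\C=C([-\tau,0];\H)$. Unless stated otherwise, $(X(t))_{t\ge-\tau}$ is the solution of \eqref{E0} with $X(-\tau)$ of law $\mu_0$, and $(\F_t)_{t\ge-\tau}$ is the augmented filtration generated by $X(-\tau)$ and the noise after time $-\tau$. The segments $X_t(r):=X(t+r)$, $r\in[-\tau,0]$, have the same law $\mu$ for all $t\ge0$. This is the only invariant probability measure of the segment process.

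\paragraph{The perturbed equation.} For measurable $Z:\C\to\tilde\H$, we study
\begin{equation}\label{E1}
\d X(t)=\{Z_0(X(t))+\sigma(X(t))Z(X_t)\}\,\d t+\sigma(X(t))\,\d W(t).
\end{equation}
With $X$ the stationary solution of \eqref{E0}, put
$$C_\la=\log\mu(\e^{\la|Z|^2}),\qquad R(t)=\exp\Big[\int_0^t\langle Z(X_s),\d W(s)\rangle-\frac12\int_0^t|Z(X_s)|^2\d s\Big].$$
If $C_\la<\infty$ for some $\la>0$, the following is proved in \cite[Section 2]{W2}. The process $R$ is a martingale. For $\mu$-a.e.\ initial segment, \eqref{E1} has a weak solution, unique among those along which $|Z|^2$ is locally integrable in time. Its Markov semigroup on $L^\infty(\mu)$ is
$$S_t^Zf(\xi)=\E[f(X_t)R(t)\,|\,X_0=\xi].$$
Let $\PZ$ be the set of $S_t^Z$-invariant probability measures of the form $\nu=\rho\mu$.

\paragraph{Functional inequalities.} Write $\|\cdot\|_{p\to q}$ for the operator norm from $L^p(\mu_0)$ to $L^q(\mu_0)$. When $P_t^0$ is symmetric in $L^2(\mu_0)$, we set, for measurable $f$,
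$$\EE(f)=\sup_{t>0}\frac1t\,\E|f(X(t))-f(X(0))|^2,\qquad \D(\EE)=\{f\in L^2(\mu_0):\EE(f)<\infty\}.$$
For $f\in L^2(\mu_0)$ the supremum is the limit as $t\downarrow0$, by the spectral theorem. Each of the following conditions specifies constants $\kk>0$ and $\beta\ge0$.
\begin{enumerate}
\item[{\bf(H1)}] $c_0:=\|P^0_{t_0}\|_{2\to2p_0}<\infty$ for some $t_0>0$, $p_0>1$. Here $\kk:=\frac{p_0t_0}{p_0-1}$ and $\beta:=\frac{2p_0\log c_0}{p_0-1}$.
\item[{\bf(H2)}] $\|P_t^0\|_{q\to q(t)}\le\e^{\beta(1/q-1/q(t))}$ for all $t>0$ and $q>1$, where $q(t)=1+(q-1)\e^{2t/\kk}$.
\item[{\bf(H3)}] $P_t^0$ is symmetric, and $\mu_0(f^2\log f^2)\le\kk\EE(f)+\beta$ for $f\in\D(\EE)$ with $\mu_0(f^2)=1$.
\end{enumerate}
By Gross's theorem (\cite{G}, \cite[Theorem 5.2.3]{BGL}), {\bf(H3)} implies {\bf(H2)}. We speak of the \emph{H\"ormander case} when assumption (H) of \cite[Section 5]{W2} holds. This means that $\H=\R^d$, $\mu_0=\e^{-V}\d x$ with $V\in C^2$, the columns of $\sigma\in C^k$ ($k\ge2$) satisfy H\"ormander's condition with brackets of order at most $k$, equation \eqref{E0} is the conservative symmetric diffusion with $\EE(f)=\mu_0(|\sigma^*\nabla f|^2)$ on the closure $H^{1,2}_\sigma(\mu_0)$ of $C_0^\infty(\R^d)$, and {\bf(H3)} holds.

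To our knowledge, the best results for \eqref{E1} so far are the following.

\begin{thm}[{\cite[Theorems 4.1 and 5.1]{W2}}]\label{TW}\
\begin{enumerate}
\item[$(1)$] Under {\bf(H1)}, if $C_\la<\infty$ for some $\la>K':=\frac{(3p_0-1)(t_0+\tau)}{2(p_0-1)}$, then there is $\rho\mu\in\PZ$ with $\mu(\rho\log\rho)\le(K'C_\la+\la\beta)/(\la-K')$.
\item[$(2)$] In the H\"ormander case, suppose that $C_\la<\infty$ for some
$$\la>\la_{\kk,\tau}:=\inf\big\{l>\kk:\ (1+\sqrt{1+8l/\tau})(1-\sqrt{\kk/l})\ge16\big\}.$$
Then $\PZ=\{\rho\mu\}$. For $p$ below an explicit exponent $\hat p_\la$, one has $\rho\in L^p(\mu)$, and the marginal density $\rho_0$ satisfies $\rho_0^{p/2}\in\D(\EE)$.
\end{enumerate}
\end{thm}

An elementary computation gives $\la_{\kk,\tau}\ge(\sqrt\kk+\sqrt{28\tau})^2$, and $\hat p_\la\sim\sqrt\la/(\sqrt\kk+\sqrt{2\tau})$ as $\la\to\infty$. The constant that actually governs the problem is
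$$K:=\kk+\frac\tau2 .$$
We prove the following, in any dimension and with no H\"ormander condition.
\begin{enumerate}
\item[$\bullet$] Under {\bf(H1)} or {\bf(H2)}, $\PZ$ has exactly one element as soon as $C_K<\infty$. Under {\bf(H2)} or {\bf(H3)}, no smaller constant suffices, for any $\kk$ and $\tau$. The critical case is not covered by the results quoted above, even for $\tau=0$.
\item[$\bullet$] Under {\bf(H2)} or {\bf(H3)} and for $\la>K$, we identify the exact critical exponent $p_\la$ for $\rho\in L^p(\mu)$. This is our main result, Theorem \ref{T4}. In particular $\rho\in L^p(\mu)$ whenever $C_\la<\infty$ for some
$$\la>p^2\kk+p\big(p-\tfrac12\big)\tau .$$
\item[$\bullet$] Under {\bf(H3)}, $\rho_0^{p/2}\in\D(\EE)$ for all $p<p_\la$, and the entropy and the Fisher information are bounded with the best coefficients of $C_\la$.
\end{enumerate}
Whether $\rho\in L^{p}(\mu)$ at $p=p_\la$ is settled here (affirmatively) only for $\tau=0$.

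We track relative entropy along the filtration. The tools are F\"ollmer's formula expressing entropy as the energy of a drift \cite{F,L}, and the known duality between norm inequalities and entropy inequalities \cite{CC,LCCV}. As in \cite{W2}, the invariant density is a weak $L^1$ limit of time averages.

Section 2 deals with uniqueness, and Section 3 with existence and entropy. The exponent $p_\la$ is determined in Section 4. Section 5 contains the Sobolev estimates, and corrects two bounds stated in \cite{W2} for $\tau>0$.

\section{Uniqueness and positivity}

In \cite[Theorem 3.1(1)]{W2} the next result is proved when $P_t^0$ has a strictly positive density. That hypothesis can be dropped.

\begin{thm}\label{T2}
Let $C_\la<\infty$ for some $\la>0$. Then $\PZ$ has at most one element, and its density is positive $\mu$-a.e.
\end{thm}

\begin{proof}
Let $\rho\mu\in\PZ$ and $A=\{\rho>0\}$. Invariance gives $\E[\rho(X_0)R(t)1_{A^c}(X_t)]=0$, so $\P(X_0\in A,X_t\notin A)=0$. Since $X_0$ and $X_t$ have the same law, $1_A(X_t)=1_A(X_0)$ a.s. Thus $\mu(\cdot|A)$ is invariant for the unperturbed segment process. It therefore equals $\mu$, that is, $\mu(A)=1$.

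Let $\rho_1\mu,\rho_2\mu\in\PZ$ and $\eta=(\rho_1\wedge\rho_2)\mu$. Then $\eta S_t^Z\le\eta$, and equality holds because the masses agree. Hence $(\rho_1-\rho_2)_+\mu$ is invariant. If it were nonzero, the first part would give $\rho_1>\rho_2$ a.e., which is impossible.
\end{proof}

\section{Existence and entropy estimate with the critical constant}

\begin{thm}\label{T3}
Assume {\bf(H1)} or {\bf(H2)}. If $\mu(\e^{K|Z|^2})<\infty$, then $\PZ$ has exactly one element $\nu=\rho\mu$. If $C_\la<\infty$ for some $\la>K$, then
\begin{equation}\label{ENT}
\mu(\rho\log\rho)\le\frac{KC_\la+\la\beta}{\la-K},\qquad \nu(|Z|^2)\le\frac{C_\la+\beta}{\la-K}.
\end{equation}
\end{thm}

\paragraph{Remark 3.1.} Under {\bf(H1)} we have $K=\frac{2p_0t_0+(p_0-1)\tau}{2(p_0-1)}<K'$, so both the condition and the estimate in Theorem \ref{TW}(1) are improved. For the Hamiltonian system of \cite[Example 4.3]{W2}, where $p_0=2$, the condition $\la>\frac52(t_0+\tau)$ becomes $\la\ge2t_0+\frac\tau2$. For the monotone SPDEs of \cite[Example 4.4]{W2} with $\alpha>2$, the time $t_0$ is arbitrary, so any $\la>\tau/2$ suffices.

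\medskip
We write $\Ent(\eta|m)$ for relative entropy, and repeatedly use the variational formula
\begin{equation}\label{DV}
\Ent(\eta|m)=\sup_{f\ \mathrm{bounded}}\{\eta(f)-\log m(\e^f)\}.
\end{equation}
Let $T>0$, and let $\Q=M(T)\P$ be a probability measure on $\F_T$ with $0<M(T)\in L^2(\P)$. Set $M(t)=\E[M(T)|\F_t]$ and
$$N(t)=\E_\Q\log M(t),\quad g(t)=\Ent(\Q\circ X(t)^{-1}|\mu_0),\quad G(t)=\Ent(\Q\circ X_t^{-1}|\mu).$$
By Jensen's inequality, $N$ is finite and nondecreasing, and $0\le g\le N$.

\begin{lem}\label{L1}
For $-\tau\le s<t\le T$ and $\vv_0,\vv_1\in(0,1)$,
\begin{equation}\label{I1}
\vv_1g(t)\le\vv_0g(s)+N(t)-N(s)+\log\|P^0_{t-s}\|_{1/\vv_1\to1/\vv_0}.
\end{equation}
For $0\le t\le T$,
\begin{equation}\label{I2}
G(t)\le g(t-\tau)+N(t)-N(t-\tau).
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be bounded and $\F_t$-measurable. The variable $\e^FM(s)/(\E[\e^F|\F_s]M(t))$ has $\Q$-mean one, so Jensen's inequality gives
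\begin{equation}\label{CH}
\E_\Q F\le\E_\Q\log\E[\e^F|\F_s]+N(t)-N(s).
\end{equation}
Take $F=\vv_1f(X(t))$. By the Markov property and \eqref{DV}, the first term on the right is at most
$$\vv_0g(s)+\log\|P^0_{t-s}\e^{\vv_1f}\|_{1/\vv_0}\le\vv_0g(s)+\log\|P^0_{t-s}\|_{1/\vv_1\to1/\vv_0}+\vv_1\log\mu_0(\e^f).$$
The supremum over $f$ yields \eqref{I1}. Next take $F=f(X_t)$ and $s=t-\tau$. Then $\E[\e^F|\F_s]$ is a function of $X(s)$ whose $\mu_0$-integral is $\mu(\e^f)$. The first term on the right of \eqref{CH} is thus at most $g(s)+\log\mu(\e^f)$, which proves \eqref{I2}.
\end{proof}

At $\la=K$ the entropy bound \eqref{ENT} is lost, but uniform integrability survives.

\begin{lem}\label{L2}
Let $m$ be a probability measure and $1\le w\in L^1(m)$. Consider the probability densities $f$ for which there is $F$ with $0\le F\le\log w$ and
$$m(f\log f)\le m(fF)+\beta<\infty.$$
They form a uniformly integrable family.
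\end{lem}

\begin{proof}
Since $f\log^-(f\e^{-F})\le\e^F\le w$, we have
$$m(f\log^+(f/w))\le m(f\log^+(f\e^{-F}))\le\beta+m(w).$$
Hence $m(f1_A)\le L\,m(w1_A)+(\beta+m(w))/\log L$ for all measurable $A$ and all $L>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\bar\rho_T\mu=\frac1T\int_0^T\mu S_t^Z\,\d t$.

(a) Suppose that $Z$ is bounded, and take $M(T)=R(T)$. Then $N=g=0$ on $[-\tau,0]$, and we extend both by zero to the left. By Girsanov's theorem, $N(T)=\frac T2\mu(\bar\rho_T|Z|^2)$.

For any $t_0>0$, inequality \eqref{I1} with $s=t-t_0$ holds for all $t\in[0,T]$; when $t<t_0$ it follows from $g\le N$. Integrating, we get for $\vv_0<\vv_1$
$$(\vv_1-\vv_0)\int_0^Tg(t)\,\d t\le t_0N(T)+T\log\|P^0_{t_0}\|_{1/\vv_1\to1/\vv_0}.$$
Let $\vv_1=\frac12$. Under {\bf(H1)} take $\vv_0=\frac1{2p_0}$. Under {\bf(H2)} take $\vv_0=(1+\e^{2t_0/\kk})^{-1}$ and let $t_0\downarrow0$. In both cases $\int_0^Tg\le2\kk N(T)+\beta T$. By \eqref{I2} and the convexity of entropy,
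\begin{equation}\label{KEY}
\mu(\bar\rho_T\log\bar\rho_T)\le\frac1T\int_0^TG(t)\,\d t\le\frac{2\kk+\tau}TN(T)+\beta=K\mu(\bar\rho_T|Z|^2)+\beta.
\end{equation}

(b) For general $Z$, let $Z_n=Z1_{\{|Z|\le n\}}$, with Girsanov density $R_n$. Then $R_n(T)\to R(T)$ in probability, and also in $L^1(\P)$ because all these variables have mean one. Therefore
\begin{equation}\label{TV}
\lim_{n\to\infty}\sup_{t\le T}\|\mu S_t^{Z_n}-\mu S_t^Z\|_{\rm var}=0.
\end{equation}
Apply \eqref{KEY} to $Z_n$, and Lemma \ref{L2} with $F=K|Z_n|^2$ and $w=\e^{K|Z|^2}$. Together with \eqref{TV}, this shows that $\{\bar\rho_T\}_{T>0}$ is uniformly integrable. So $\bar\rho_{T_j}\to\rho$ weakly in $L^1(\mu)$ for some $T_j\to\infty$. Since $|\mu(\bar\rho_T(S_t^Zf-f))|\le2t\|f\|_\infty/T$, we have $\rho\mu\in\PZ$. Uniqueness is Theorem \ref{T2}.

(c) Let $\la>K$. By \eqref{DV}, every probability density $f$ satisfies
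\begin{equation}\label{YG}
\la\mu(f|Z|^2)\le\mu(f\log f)+C_\la.
\end{equation}
For bounded $Z$, this and \eqref{KEY} give the first bound in \eqref{ENT} for $\bar\rho_T$. Entropy is weakly lower semicontinuous on $L^1(\mu)$, so the bound passes through both limits in (b). The second bound then follows from \eqref{YG} with $f=\rho$.
\end{proof}

\paragraph{Example 3.1 (The threshold $K$ is optimal).} Let $\kk>0$ and $\tau\ge0$ be arbitrary. Take $\H=\R$, $\sigma=1$ and $Z_0(x)=-x/\kk$. Then $\mu_0=N(0,\kk/2)$, and we are in the H\"ormander case with $\beta=0$. Define
$$\ell(\xi)=\frac1{2K}\Big(\xi(0)+\xi(-\tau)+\frac1\kk\int_{-\tau}^0\xi(r)\,\d r\Big)=:\int\xi\,\d m,$$
where $m$ is a positive measure on $[-\tau,0]$ of mass $1/\kk$. By \eqref{E0}, $2K\ell(X_0)=2X(-\tau)+W(0)-W(-\tau)$, so $\ell$ has law $N(0,\frac1{2K})$ under $\mu$. Thus $Z=\ell$ satisfies $C_\la<\infty$ for every $\la<K$. On the other hand, let
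$$U(\xi)=\xi(0)+\int m(\d r)\int_r^0\xi(s)\,\d s.$$
Every solution of \eqref{E1} satisfies $\d U(X_t)=\d W(t)$. Hence \eqref{E1} has no invariant probability measure at all.

\paragraph{Example 3.2 (The coefficients of $C_\la$ are optimal).} In the same model, let $\la>K$, $\alpha=K/\la$, $z\in\R$ and $Z=\alpha\ell+(1-\alpha)z$. A Gaussian integral gives
$$C_\la=(\la-K)z^2-\tfrac12\log(1-\alpha).$$
Under $\nu$, which has finite entropy and hence finite first moments, all $\xi(r)$ have the same mean $\kk\nu(\ell)$. Taking expectations in \eqref{E1} gives $\nu(\ell)=\nu(Z)$, so both equal $z$. Therefore $\nu(|Z|^2)\ge z^2$ and
$$\mu(\rho\log\rho)\ge2Kz\,\nu(\ell)-\log\mu(\e^{2Kz\ell})=Kz^2.$$
In each inequality of \eqref{ENT}, the ratio of the two sides thus tends to $1$ as $z\to\infty$.

\section{The optimal exponent of integrability}

\subsection{Main result}

For $a\ge0$ and $h\in\R$, define
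\begin{equation}\label{PH1}
\Phi(a,h)=\frac{a^2}2-\frac12\Big(2\sqrt{h_+/\kk}-a\Big)_+^2=\inf_{0<\vv<1}\Big\{\frac{a^2}{2\vv}-\frac{2(1-\vv)}\kk h\Big\}.
\end{equation}
This function is nonincreasing and $\frac2\kk$-Lipschitz in $h$, and $-2h_+/\kk\le\Phi\le a^2/2$. Moreover,
\begin{equation}\label{PH2}
\Phi(a,\kk y^2)=\max_{s\ge1}2y(sa-s^2y),\qquad y>0,
\end{equation}
with the maximum attained at $s=1\vee\frac a{2y}$.

Let $\A$ be the set of nonnegative $a\in L^2((-\infty,0])$ that vanish near $-\infty$. For $a\in\A$, let $h_a\ge0$ be the solution of $h'=\Phi(a,h)$ that vanishes near $-\infty$. For $\la>K$, put
$$H_a(t)=h_a(t-\tau)+\frac12\int_{t-\tau}^ta(r)^2\d r,\qquad J(a)=\frac12\int_{-\infty}^0\Big(a(t)-\sqrt{H_a(t)/\la}\Big)_+^2\d t,$$
and
\begin{equation}\label{PL}
\Theta_\la=\inf\Big\{\frac{J(a)}{H_a(0)}:\ a\in\A,\ H_a(0)>0\Big\},\qquad p_\la=\frac1{1-\Theta_\la}.
\end{equation}
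Informally, $H_a(t)$ is the largest entropy that a drift of size $a$ can give to the segment at time $t$. At that entropy, $Z$ supplies a drift of size about $\sqrt{H_a/\la}$ at most, and $J(a)$ is the cost of the remainder.

\begin{thm}\label{T4}
Let $\kk>0$, $\tau\ge0$ and $\la>K$.
\begin{enumerate}
\item[$(1)$] Assume {\bf(H2)} and $C_\la<\infty$. Then for every $p\in(1,p_\la)$, the invariant density satisfies
\begin{equation}\label{LP}
\frac{\log\mu(\rho^p)}{p-1}\le\beta+\frac{p(p_\la-1)}{p_\la-p}\cdot\frac{K(\beta+C_\la)}{(\sqrt\la-\sqrt K)^2}.
\end{equation}
\item[$(2)$] For every $p>p_\la$, there are an equation \eqref{E0} on $\R^2$ with smooth, bounded, uniformly elliptic $\sigma$, satisfying {\bf(H3)} with the given $\kk$ and $\beta=0$, and a drift $Z$, such that $C_\la<\infty$ and $\rho\notin L^p(\mu)$.
\end{enumerate}
\end{thm}

\begin{prp}\label{P4}
For $\la>K$ we have $p_\la>1$ and
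\begin{equation}\label{EX}
\sqrt{\frac\la{\kk+\tau}}\le\frac{\tau+\sqrt{\tau^2+16\la(\kk+\tau)}}{4(\kk+\tau)}\le p_\la<\sqrt{\frac\la{\kk+\tau}}+\frac23.
\end{equation}
The second expression is the root $p>1$ of $p^2\kk+p(p-\frac12)\tau=\la$. If $\tau=0$, then $p_\la=\sqrt{\la/\kk}$.
\end{prp}

Theorem \ref{T4}(1) applies in particular to the Gruschin and Heisenberg diffusions and to the infinite-dimensional Ornstein--Uhlenbeck process of \cite[Section 5]{W2}, all of which satisfy {\bf(H3)}. The proof of \eqref{EX}, given in Section 4.4, does not use Theorem \ref{T4}.

\subsection{Proof of Theorem \ref{T4}(1)}

\begin{lem}\label{L3}
Let $a\in\A$.
\begin{enumerate}
\item[$(1)$] Let $k:[t_1,0]\to\R$ be such that $k(t)-\frac12\int_{t_1}^ta^2$ is nonincreasing, $k'\le\Phi(a,k)$ a.e., and $k(t_1)\le h_a(t_1)$. Then $k\le h_a$ on $[t_1,0]$.
\item[$(2)$] If $c\ge0$ and $\tilde a=(a-c)_+$, then $\sqrt{H_a}\le\sqrt{H_{\tilde a}}+c\sqrt K$.
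\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $d=k-h_a$ is the sum of a nonincreasing and an absolutely continuous function. So $d(t)\le d(s)+\int_s^td'$ for $s\le t$. Also $d'\le0$ a.e.\ on $\{d>0\}$, since $\Phi$ is nonincreasing in $h$. Let $s$ tend to $\sup\{r\le t:d(r)\le0\}$ through points where $d\le0$. This gives $d(t)\le0$.

(2) We may assume $c>0$. Let $y=\sqrt{h_a/\kk}$ and $k=\kk(y-c)_+^2$, which is a $C^1$ function of $h_a$. Almost everywhere on $\{y>c\}$, \eqref{PH2} and $s^2\ge s$ give
$$k'=\max_{s\ge1}2(y-c)(sa-s^2y)\le\max_{s\ge1}2(y-c)\{s\tilde a-s^2(y-c)\}=\Phi(\tilde a,k).$$
On $\{y\le c\}$ we have $k'=0\le\Phi(\tilde a,0)$ a.e. By (1), $k\le h_{\tilde a}$, so $\sqrt{h_a}\le\sqrt{h_{\tilde a}}+c\sqrt\kk$. Since $a\le\tilde a+c$, Minkowski's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(1)]
By \eqref{TV}, the construction of $\rho$, and the convexity and weak lower semicontinuity of $f\mapsto\mu(f^p)$, it suffices to prove \eqref{LP} for bounded $Z$ and for the density of $\nu_T:=\mu S_T^Z$, where $T>0$ is arbitrary. Fix a bounded measurable $f$ on $\C$. We use the notation of Lemma \ref{L1} with
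$$M(T)=\frac{\e^{f(X_T)}R(T)}{\nu_T(\e^f)}.$$

(a) \emph{The drift of $\Q$.} By martingale representation, $\d M=M\langle u,\d W\rangle$ on $[-\tau,T]$ for a progressive process $u$, and $W-\int u\,\d t$ is a cylindrical Brownian motion under $\Q$. For $t\in[-\tau,T]$, let
$$a(t)^2=\E_\Q|u(t)|^2,\qquad b(t)^2=\E_\Q|u(t)-1_{\{t\ge0\}}Z(X_t)|^2,\qquad a,b\ge0.$$
It\^o's formula for $\log M$ gives F\"ollmer's identity $N(t)=N(-\tau)+\frac12\int_{-\tau}^ta^2$. The localization needed here is justified by $\sup_tM(t)\in L^2(\P)$. The same computation for $\log(M/R)$ gives
\begin{equation}\label{BB}
B:=\E_\Q f(X_T)-\log\nu_T(\e^f)=\E_\Q\log\frac{M(T)}{R(T)}=N(-\tau)+\frac12\int_{-\tau}^Tb^2.
\end{equation}
To absorb the initial entropy, set $a=b=2\sqrt{N(-\tau)/\kk}$ on $[-\tau-\frac\kk2,-\tau)$, and $a=b=0$ before that. On this interval $\frac12\int_{-\infty}^ta^2\le\kk a^2/4$, so $h_a(t)=\frac12\int_{-\infty}^ta^2$ there. Hence
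$$h_a(-\tau)=N(-\tau),\qquad B=\frac12\int_{-\infty}^Tb^2.$$
Here and below, $h_a$, $H_a$, \eqref{PL} and Lemma \ref{L3} are translated to $(-\infty,T]$.

(b) \emph{Comparison with $h_a$.} Let $k=g-\beta$. For $\vv\in(0,1)$, put $\vv(r)=\{1+(\vv^{-1}-1)\e^{-2r/\kk}\}^{-1}$. By \eqref{I1} and {\bf(H2)},
$$\vv(r)k(t+r)\le\vv k(t)+\frac12\int_t^{t+r}a^2,\qquad-\tau\le t<t+r\le T.$$
Letting $\vv\uparrow1$ shows that $k-\frac12\int a^2$ is nonincreasing. In particular $k$ is differentiable a.e. Since $\vv'(0)=\frac2\kk\vv(1-\vv)$, differentiating at $r=0$ gives, for a.e.\ $t$ and all $\vv$,
$$k'(t)\le\frac{a(t)^2}{2\vv}-\frac{2(1-\vv)}\kk k(t).$$
Thus $k'\le\Phi(a,k)$ a.e. Also $k(-\tau)\le N(-\tau)=h_a(-\tau)$. Lemma \ref{L3}(1) and \eqref{I2} now yield
\begin{equation}\label{GH}
G(t)\le\beta+H_a(t),\qquad t\in[0,T].
\end{equation}

(c) \emph{Removing the constants.} By \eqref{YG} and \eqref{GH}, $\la\E_\Q|Z(X_t)|^2\le H_a(t)+\beta+C_\la$ on $[0,T]$. Since $a=b$ at negative times, we obtain
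$$a\le b+\sqrt{H_a/\la}+\sqrt{(\beta+C_\la)/\la}\qquad\text{a.e. on }(-\infty,T].$$
Let $c=\sqrt{\beta+C_\la}/(\sqrt\la-\sqrt K)$ and $\tilde a=(a-c)_+$. By Lemma \ref{L3}(2), the right side is at most $b+\sqrt{H_{\tilde a}/\la}+c$. Hence $(\tilde a-\sqrt{H_{\tilde a}/\la})_+\le b$, and \eqref{PL} gives $\Theta_\la H_{\tilde a}(T)\le B$.

Let $\theta=1-1/p<\Theta_\la$. Using \eqref{GH} and Lemma \ref{L3}(2) once more,
$$G(T)\le\beta+\Big(\sqrt{B/\Theta_\la}+c\sqrt K\Big)^2\le\frac B\theta+L,\qquad L:=\beta+\frac{c^2K}{1-\theta/\Theta_\la}.$$
The constant $L$ is the right side of \eqref{LP}.

(d) \emph{Duality.} By \eqref{BB}, step (c) and \eqref{DV},
$$\log\nu_T(\e^f)=\E_\Q f(X_T)-B\le\E_\Q f(X_T)-\theta G(T)+\theta L\le\theta\log\mu(\e^{f/\theta})+\theta L.$$
Since $f$ is arbitrary and $1/\theta$ is conjugate to $p$, this means $\|\d\nu_T/\d\mu\|_{L^p(\mu)}\le\e^{\theta L}$, as required.
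\end{proof}

\subsection{Proof of Theorem \ref{T4}(2)}

We realize a nearly optimal control in \eqref{PL} by a time-changed Ornstein--Uhlenbeck process. A second coordinate serves as a clock. Let $\theta=1-1/p>\Theta_\la$.

(a) \emph{A smooth control.} We claim that there are $T>0$, $s\in C_b^\infty(\R;[1,\infty))$, and $a\in C^\infty(\R;[0,\infty))$ vanishing on $(-\infty,-T]$, with the following property. If $x$ solves
\begin{equation}\label{XE}
x'=-s^2x/\kk+sa
\end{equation}
with $x=0$ on $(-\infty,-T]$, and $H(t):=x(t-\tau)^2/\kk+\frac12\int_{t-\tau}^ta^2$, then
\begin{equation}\label{ST}
\frac12\int_{-T}^0\big(a-\sqrt{H/\la}\big)_+^2\,\d t<\theta H(0).
\end{equation}

Indeed, choose $a\in\A$ supported in some $[-T,0]$ with $J(a)<\theta H_a(0)$. This strict inequality survives small changes of $a$ in $L^2([-T,0])$ and of $h_a$ in $L^\infty([-T,0])$. Since $|\partial_a\Phi|\le a+2\sqrt{h_+/\kk}$, Gronwall's lemma shows that $a\mapsto h_a$ is continuous for these norms. So we may take $a$ continuous on $[-T,0]$.

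Let $h^\delta$ solve $h'=\Phi(a,h)$ with $h^\delta(-T)=\delta^2/\kk>0$. Then $h^\delta>0$, and $h^\delta\to h_a$ uniformly on $[-T,0]$ as $\delta\downarrow0$. By \eqref{PH2}, $x^\delta=\sqrt{\kk h^\delta}$ solves \eqref{XE} with the continuous function $s=1\vee\frac{\kk a}{2x^\delta}$. The solution of the same linear equation with $x(-T)=0$ is within $\delta$ of $x^\delta$. So \eqref{ST} holds for small $\delta$. Finally, approximate $s$ uniformly and $a$ in $L^2$ by smooth functions of the required type. This proves the claim.

(b) \emph{The reference equation.} On $\R^2$, consider
$$\d X=-\frac{s(Y)^2}\kk X\,\d t+s(Y)\,\d W_1,\qquad \d Y=-\frac Y\kk\,\d t+\d W_2.$$
It satisfies {\bf(A)} and is symmetric with respect to $\mu_0=N(0,\kk/2)^{\otimes2}$, with $\EE(f)=\mu_0(s(y)^2|\partial_1f|^2+|\partial_2f|^2)$. As $s\ge1$, the Gaussian log-Sobolev inequality gives {\bf(H3)} with $\beta=0$.

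Write the points of $\C$ as $(\xi,\gamma)$. Under $\mu$ and given $\gamma$, the path $\xi$ is centered Gaussian with covariance
\begin{equation}\label{COV}
(r,r')\mapsto\frac\kk2\exp\Big[-\frac1\kk\Big|\int_r^{r'}s(\gamma(v))^2\d v\Big|\Big].
\end{equation}

(c) \emph{The drift.} For $t\in\R$, define
$$\ell_t(\xi)=\frac{2x(t-\tau)}\kk\xi(-\tau)+\int_{-\tau}^0\frac{a(t+r)}{s(t+r)}\Big\{\d\xi(r)+\frac{s(t+r)^2}\kk\xi(r)\,\d r\Big\},$$
where the integral against $\d\xi$ is defined by integration by parts. This is a bounded linear functional on $C([-\tau,0];\R)$, norm continuous in $t$. By \eqref{XE}, $\ell_t(x_t)=2H(t)$.

Let $v(t,\gamma)$ be the variance of $\ell_t$ under \eqref{COV}. It is jointly continuous. For the clock segment $\iota_t(r):=t+r$, the functional $\ell_t$ has the law of $\frac2\kk x(t-\tau)\xi(-\tau)+\int_{t-\tau}^ta\,\d W_1$, with independent summands. So $v(t,\iota_t)=2H(t)$.

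For $\eta>0$, set
$$c=\frac{a\wedge\sqrt{H/\la}}{2(H+\eta)},\qquad b=a-2cH.$$
As $\eta\downarrow0$, $b\to(a-\sqrt{H/\la})_+$ boundedly on $[-T,0]$. By \eqref{ST} we can fix $\eta$ such that
\begin{equation}\label{BS}
\|b\|^2:=\int_{-T}^0b^2<2\theta H(0).
\end{equation}
Since $4\la c^2H\le H^2/(H+\eta)^2$, there is $\omega\in(0,1)$ such that the open set
$$O=\{\gamma:\ 2\la\,c(\gamma(0))^2\,v(\gamma(0),\gamma)<\omega\}$$
contains the compact set $\{\iota_t:-T\le t\le0\}$. Define
$$Z(\xi,\gamma)=\big(1_O(\gamma)\,c(\gamma(0))\,\ell_{\gamma(0)}(\xi),\ 0\big).$$
Integrating first in $\xi$ gives $\mu(\e^{\la|Z|^2})\le(1-\omega)^{-1/2}$. Let $\nu=\rho\mu$ be the invariant measure from Theorem \ref{T3}.

(d) \emph{Comparison of tails.} Let $(X,Y)$ now solve \eqref{E1}, started at time $-T$ with segment law $\nu$. The equation for $Y$ is unchanged, and $\rho>0$ a.e. So the law of $Y$ on $[-T-\tau,0]$ is equivalent to that of the stationary Ornstein--Uhlenbeck process. In particular,
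$$\Omega_\delta=\Big\{\sup_{-T-\tau\le t\le0}|Y(t)-t|<\delta\Big\}$$
has positive probability for every $\delta>0$. For small $\delta$, on $\Omega_\delta$ we have $Y_t\in O$ for $t\in[-T,0]$, and $X$ solves the linear equation
$$\d X(t)=\Lambda_{Y(t)}(X_t)\,\d t+s(Y(t))\,\d W_1(t),\qquad\Lambda_y(\xi):=-\frac{s(y)^2}\kk\xi(0)+s(y)c(y)\ell_y(\xi).$$
Let $x^Y$ solve $\frac{\d}{\d t}x^Y(t)=\Lambda_{Y(t)}(x^Y_t)+s(Y(t))b(t)$ with $x^Y_{-T}=0$. For $Y(t)\equiv t$ the solution is $x$, because $c(t)\ell_t(x_t)+b(t)=a(t)$. As $\ell_0(x_0)=2H(0)>0$, this shows $\|b\|>0$. By Gronwall's lemma, $\ell_0(x_0^Y)\to2H(0)$ uniformly on $\Omega_\delta$ as $\delta\downarrow0$.

Condition on the initial segment and on $W_2$. By variation of constants, $\ell_0(X_0)$ is then a constant plus a Wiener integral $\int_{-T}^0\phi\,\d W_1$, where $\int_{-T}^0\phi\,b=\ell_0(x_0^Y)$. It is thus conditionally Gaussian, with variance at least $\ell_0(x_0^Y)^2/\|b\|^2$.

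By \eqref{BS}, we can choose $v_1,v_2$ with
$$v_1>2H(0),\qquad\frac{v_1}\theta<v_2<\frac{4H(0)^2}{\|b\|^2}.$$
Fix $\delta$ so small that the conditional variance above is at least $v_2$ on $\Omega_\delta$, and $v(0,\gamma)\le v_1$ whenever $\|\gamma-\iota_0\|_\infty<\delta$. Let
$$A_n=\{(\xi,\gamma):\ |\ell_0(\xi)|>n,\ \|\gamma-\iota_0\|_\infty<\delta\}.$$
Shifting a centered Gaussian variable increases its two-sided tails. Hence, as $n\to\infty$,
$$\mu(A_n)\le2\e^{-n^2/(2v_1)},\qquad\nu(A_n)\ge\P(\Omega_\delta)\,\e^{-n^2/(2v_2)+o(n^2)}.$$
If $\rho\in L^p(\mu)$, then $\nu(A_n)\le\|\rho\|_p\,\mu(A_n)^\theta$, which forces $v_2\le v_1/\theta$. This contradicts the choice of $v_2$. \qed

\subsection{Proof of Proposition \ref{P4}}

The substitution $a\mapsto\sqrt\la\,a(\la\,\cdot)$ replaces $(\kk,\tau,\la)$ by $(\kk/\la,\tau/\la,1)$. So in (a)--(c) we assume $\la=1>K$. The first inequality in \eqref{EX} is obvious.

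(a) \emph{Choice of weights.} Let $p>1$ solve $p^2\kk+p(p-\frac12)\tau=1$, and put $q=1/p$. Let $\psi>0$ solve $\psi^2=\kk+\tau\psi/2$. Since $q^2-\kk-\tau q/2=\tau(1-q)\ge0$, we have $\psi\le q<1$. Moreover,
$$q^2-\psi^2=\tau\Big(1-\frac{q+\psi}2\Big).$$
Let $\vartheta$ solve $\vartheta'=\frac\vartheta{2(1-\vartheta)}$ with $\vartheta(0)=1-q$, up to the time $r_1$ at which it reaches $1-\psi$. It is increasing and convex, and $((1-\vartheta)^2)'=-\vartheta$. So
$$q^2-\psi^2=\int_0^{r_1}\vartheta\le r_1\Big(1-\frac{q+\psi}2\Big).$$
Hence $r_1\ge\tau$, and $\vartheta\le1-\psi$ on $[0,\tau]$.

Write $\kk=\alpha\psi^2$ with $\alpha\in(0,1]$, so that $\tau=2(1-\alpha)\psi$. Set
$$\vv=1-\frac\psi2,\qquad\bar\theta=\frac{2(1-\psi)}{2-\alpha\psi},\qquad m=\frac{\bar\theta}{2(1-\bar\theta)}=\frac{1-\psi}{\psi(2-\alpha)}.$$
Then
\begin{equation}\label{AL}
\begin{split}
\frac{\bar\theta}m&=2\psi\Big(1-\frac{\alpha(1-\psi)}{2-\alpha\psi}\Big)\ge2\psi\Big(1-\frac{\alpha(1-\psi)}{2-\psi}\Big)=\tau+\frac\kk{2\vv(1-\vv)},\\
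\bar\theta-(1-\psi)&=\frac{\alpha\psi(1-\psi)}{2-\alpha\psi}\ge\frac{\alpha\psi(1-\psi)}{(2-\alpha)(2-\psi)}=\frac{m\kk}{2\vv}.
\end{split}
\end{equation}
In particular $\vartheta\le\bar\theta$ and $\vartheta'\le m$ on $[0,\tau]$.

(b) \emph{The lower bound.} Let $a\in\A$, $A(t)=\frac12\int_{-\infty}^ta^2$ and $D=A-h_a$. Then $D$ is nonnegative and nondecreasing, and $H_a(t)=A(t)-D(t-\tau)$. Write $h_*=h_a(-\tau)$ and $D_*=D(-\tau)$. For every $\theta\in(0,1)$,
$$\frac12\big(a-\sqrt{H_a}\big)_+^2\ge\theta A'-\frac\theta{2(1-\theta)}H_a.$$
We use this with $\theta=\bar\theta$ for $t<-\tau$, and with $\theta=\vartheta(-t)$ for $t\in[-\tau,0]$. On $[-\tau,0]$ we have $H_a(t)=F(t)+D_*-D(t-\tau)$, where $F=A-D_*$, and
$$\int_{-\tau}^0\{\vartheta(-t)F'(t)-\vartheta'(-t)F(t)\}\,\d t=(1-q)H_a(0)-\vartheta(\tau)h_*.$$
Consequently,
$$J(a)-(1-q)H_a(0)\ge\bar\theta(h_*+D_*)-(1-\psi)h_*-m\Big\{\int_{-\infty}^{-\tau}H_a+\int_{-\tau}^0(D_*-D(t-\tau))\,\d t\Big\}.$$
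The expression in braces equals $\int_{-\infty}^{-\tau}h_a+\tau D_*$. By \eqref{PH1}, $h_a'\le A'/\vv-2(1-\vv)h_a/\kk$, and integration gives
$$\int_{-\infty}^{-\tau}h_a\le\frac{\kk D_*}{2\vv(1-\vv)}+\frac{\kk h_*}{2\vv}.$$
By \eqref{AL}, the resulting coefficients of $D_*$ and $h_*$ are nonnegative. So $J(a)\ge(1-q)H_a(0)$, that is, $\Theta_\la\ge1-1/p$.

(c) \emph{The upper bound.} Let $T>\tau$ and $w=\sqrt{\kk+\tau}<\sqrt2$. Define
$$A(t)=\e^{2(t+\tau)/\kk}\ \text{ on }[-T,-\tau],\qquad A(t)=\sqrt{1+(t+\tau)/\kk}\ \text{ on }[-\tau,0],$$
and continue $A$ to the left of $-T$ by the positive part of its tangent line. Let $a=\sqrt{2A'}\in\A$. For $t<-\tau$ we have $a\ge2\sqrt{A/\kk}$, so $h_a=A$ there. Hence $H_a=A$ on $(-\infty,0]$, and
$$J(a)\le A(0)-\int_{-\infty}^0\sqrt{2AA'}+\frac12\int_{-\infty}^0A.$$
Here $A(0)=w/\sqrt\kk$. As $T\to\infty$, the first integral tends to $\sqrt\kk+\tau/\sqrt\kk=wA(0)$, and the second to $\frac\kk2+\frac{2\kk}3(A(0)^3-1)\le\frac23w^2A(0)$. So $\Theta_\la\le1-w+w^2/3<1$, and
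$$p_\la\le\frac1w+\frac1{3-w}<\frac1w+\frac23.$$
Together with (b), this proves \eqref{EX}.

(d) \emph{The case $\tau=0$.} In the model of Example 3.1, take $Z(x)=\alpha x/\kk$ with $0<\alpha<\sqrt{\kk/\la}$. Then $C_\la<\infty$, and $\rho$ is proportional to $\e^{\alpha x^2/\kk}$, which is not in $L^{1/\alpha}(\mu_0)$. Theorem \ref{T4}(1) gives $p_\la\le1/\alpha$. Hence $p_\la\le\sqrt{\la/\kk}$, and the reverse inequality is part of \eqref{EX}. \qed

\section{Sobolev estimates for the marginal density}

By stationarity, the law of $\xi(r)$ under $\nu$ is the same for all $r\in[-\tau,0]$. Let $\rho_0$ be its density with respect to $\mu_0$. It is positive a.e.\ by Theorem \ref{T2}.

\begin{thm}\label{T5}
Assume {\bf(H3)}, and let $C_\la<\infty$ for some $\la>K$.
\begin{enumerate}
\item[$(1)$] We have
\begin{equation}\label{FI}
\EE(\sqrt{\rho_0})\le\nu(|Z|^2)\le\frac{C_\la+\beta}{\la-K}.
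\end{equation}
For $p\in(1,p_\la)$ there is $k=k(p,\la,\kk,\beta,\tau)$ with $\EE(\rho_0^{p/2})+\mu_0(\rho_0^p)\le k\,\mu(\e^{\la|Z|^2})^k$.
\item[$(2)$] $\log\rho_0$ belongs to $\D(\EE)$ and to $L^q(\mu_0)$ for all $q<\infty$. In the H\"ormander case, $\rho_0$ has a continuous, strictly positive version.
\item[$(3)$] If $\tau=0$, then $\rho\in L^p(\mu_0)$ also at the endpoint $p=p_\la=\sqrt{\la/\kk}$.
\end{enumerate}
\end{thm}

\paragraph{Remark 5.1.} The arXiv version of \cite[Theorem 5.1(2)]{W2} states the bounds
$$\EE(\sqrt{\rho_0})\le\frac{C_\la+\beta}{\la-\kk},\qquad\EE(\log\rho_0)\le4\mu(|Z|^2).$$
They are correct for $\tau=0$. For $\tau>0$ the proof replaces a conditional expectation under $\nu$ by one under $\mu$, and both bounds fail in Example 3.2 for large $z$.

Indeed, there $\rho_0\mu_0$ has mean $\kk z$, so $\EE(\sqrt{\rho_0})\ge\kk^{-1}\mu_0(\rho_0\log\rho_0)\ge z^2$, while $C_\la=(\la-K)z^2+O(1)$. This contradicts the first bound, and shows that the coefficient in \eqref{FI} is optimal.

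For the second bound, note that $\alpha<1$, so by Halanay's inequality two solutions driven by the same noise approach each other. Thus $\nu$ is Gaussian, and the variance $v$ of $\xi(0)$ does not depend on $z$. It\^o's formula gives $2v/\kk=1+2\alpha\,\mathrm{Cov}_\nu(\xi(0),\ell)<1+2\alpha v/\kk$, that is, $\kk/v>2(1-\alpha)$. But $\EE(\log\rho_0)\ge(\kk z/v)^2$, whereas $4\mu(|Z|^2)=4(1-\alpha)^2z^2+O(1)$.

\medskip
Without memory, inequalities of the following type are obtained by testing the stationary equation; see \cite{BR,W1,W2}. We give a proof that needs no differential structure. Let $\zeta(x)=\nu(|Z|^2\,|\,\xi(0)=x)$.

\begin{lem}\label{L5}
Under the assumptions of Theorem \ref{T5}, let $\varphi\in C^1((0,\infty))$ and $0\le r_1<r_2\le\infty$. Then
$$\EE\big(\varphi((\rho_0\vee r_1)\wedge r_2)\big)\le4\mu_0\big(1_{\{r_1<\rho_0<r_2\}}\,\zeta\,\rho_0^2\,\varphi'(\rho_0)^2\big).$$
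\end{lem}

\begin{proof}
Multiply $\varphi'$ by continuous compactly supported cut-offs increasing to $1_{(r_1,r_2)}$, and use Fatou's lemma in the definition of $\EE$. This reduces the proof to the case $r_1=0$, $r_2=\infty$ and $\varphi'\in C_c((0,\infty))$.

Let $\psi(x)=\int_0^x\varphi'^2$ and
$$\Gamma(x,y)=x\,\frac{\psi(x)-\psi(y)}{x-y},\qquad\Gamma(x,x)=x\varphi'(x)^2.$$
Since $\psi$ is $C^1$, Lipschitz and eventually constant, $\Gamma$ is continuous and bounded. Put
$$U_t=\rho_0(X(t)),\qquad\Delta_t=\psi(U_t)-\psi(U_0),\qquad I_t=\E[(U_t-U_0)\Delta_t]<\infty.$$
By the Cauchy--Schwarz inequality, $\E|\varphi(U_t)-\varphi(U_0)|^2\le I_t$.

Invariance of $\nu$ gives $\E[\rho(X_0)R(t)\Delta_t]=0$. The Markov property gives $\E[\rho(X_0)|X(0),X(t)]=U_0$, and symmetry gives $\E[U_0\Delta_t]=-I_t/2$. Therefore
$$\tfrac12I_t=\E[\rho(X_0)(R(t)-1)\Delta_t].$$
Since $\Delta_t^2=\Gamma(U_0,U_t)\,(U_t-U_0)\Delta_t/U_0$, the Cauchy--Schwarz inequality yields
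\begin{equation}\label{IT}
I_t\le4\,\E[\rho(X_0)(R(t)-1)^2\,\Gamma(U_0,U_t)].
\end{equation}

We now let $t\downarrow0$. For each $q>1$, the Cauchy--Schwarz and Jensen inequalities give $\E R(t)^q\le\mu(\e^{(2q^2-q)t|Z|^2})^{1/2}$, which is bounded for small $t$. By the Burkholder--Davis--Gundy inequality, $\|R(t)-1\|_{L^q(\P)}=O(\sqrt t)$ for every $q<\infty$. Also $f(X_t)\to f(X_0)$ in $L^q(\P)$ for each $f\in L^q(\mu)$, $1\le q<\infty$, by stationarity and approximation by bounded continuous functions. In particular $U_t\to U_0$ in probability.

By Theorem \ref{T4}, $\rho\in L^p(\mu)$ for some $p>1$. H\"older's inequality therefore allows us to replace $U_t$ by $U_0$ in \eqref{IT} at a cost of $o(t)$. By It\^o's isometry,
$$\limsup_{t\downarrow0}\frac{I_t}t\le\lim_{t\downarrow0}\frac4t\int_0^t\E\big[\rho(X_0)\Gamma(U_0,U_0)R(s)^2|Z(X_s)|^2\big]\d s=4\mu_0\big(\zeta\rho_0^2\varphi'(\rho_0)^2\big).$$
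This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(1) Lemma \ref{L5} with $\varphi(x)=x^{p/2}$ gives
$$\EE(\rho_0^{p/2})\le p^2\mu_0(\zeta\rho_0^p)=p^2\int_\C|Z(\xi)|^2\rho(\xi)\rho_0(\xi(0))^{p-1}\mu(\d\xi).$$
For $p=1$, this and \eqref{ENT} prove \eqref{FI}. For $1<p<r<p_\la$, Jensen's inequality gives $\|\rho_0\|_r\le\|\rho\|_r$. By H\"older's inequality, the last integral is at most $\||Z|^2\|_{r/(r-p)}\|\rho\|_r^p$. The second estimate now follows from \eqref{LP}.

(2) Since $\rho\in L^p(\mu)$ for some $p>1$, we have $\nu(\e^{\vv|Z|^2})<\infty$ for some $\vv>0$. By Jensen's inequality, $w:=\rho_0\e^{\vv\zeta}\in L^1(\mu_0)$. Thus
\begin{equation}\label{ZE}
\vv\zeta\le\log^+w+\log^-\rho_0,
\end{equation}
and $\log^+w$ has moments of all orders.

By Miclo's theorem \cite{M}, an ergodic self-adjoint Markov operator that is bounded from $L^2$ to some $L^q$, $q>2$, has a spectral gap. So $\EE$ satisfies a Poincar\'e inequality. Let $L_n=n\wedge\log^-\rho_0$, and let $j\ge1$ be an integer. The function $L_n^j$ vanishes on $\{\rho_0\ge1\}$, a set of positive measure. The Poincar\'e inequality, Lemma \ref{L5} with $r_1=\e^{-n}$ and $r_2=1$, and \eqref{ZE} give
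$$\mu_0(L_n^{2j})\le c_1\EE(L_n^j)\le c_2\,\mu_0\big(L_n^{2j-2}(\log^+w+L_n)\big)\le\tfrac12\mu_0(L_n^{2j})+c_3,$$
with constants independent of $n$. Hence $\log\rho_0$, and by \eqref{ZE} also $\zeta$, lie in every $L^q(\mu_0)$, $q<\infty$. Lemma \ref{L5} then gives $\EE(\log\rho_0)\le4\mu_0(\zeta)<\infty$.

In the H\"ormander case, let $\mathscr L_0$ be the generator of \eqref{E0}, and let $\bar Z(x)=\nu(Z\,|\,\xi(0)=x)$. Since $|\bar Z|^2\le\zeta$, we have $|\bar Z|\in L^q_{\rm loc}(\R^d)$ for all $q<\infty$. It\^o's formula for the stationary solution of \eqref{E1} gives
$$\mu_0\big(\rho_0\{\mathscr L_0f+\langle\sigma\bar Z,\nabla f\rangle\}\big)=0,\qquad f\in C_0^\infty(\R^d).$$
The first lemma of \cite[Section 5.2]{W2} states that a probability density solving this equation, with a drift that is locally integrable to every power, has a continuous, strictly positive version.

(3) Let $p^2\kk=\la$ and $f_n=(\rho\wedge n)^p/\mu_0((\rho\wedge n)^p)$. Now $\zeta=|Z|^2$, so {\bf(H3)} and Lemma \ref{L5} give
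$$\mu_0(f_n\log f_n)\le\kk\EE(\sqrt{f_n})+\beta\le\la\mu_0(f_n|Z|^2)+\beta<\infty.$$
By Lemma \ref{L2}, $\{f_n\}$ is uniformly integrable. Choose $L$ such that $\mu_0(f_n1_{\{\rho>L\}})\le\frac12$ for all $n$. Then $\mu_0((\rho\wedge n)^p)\le2L^p$, and we let $n\to\infty$.
\end{proof}

\end{document}
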